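\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title{Sharp Reynolds number dependence of the\\ augmented Lagrangian preconditioner for Oseen flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how GMRES with the ideal augmented Lagrangian preconditioner for the Oseen equations depends on the viscosity $\nu$ and the augmentation parameter $\gamma$.
Existing theory gives convergence independent of $\nu$ when $\gamma\gtrsim\nu^{-1}$, while experiments have long suggested that $\gamma=1$ is enough.
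We show that it is not: for a rigid rotation in a disk, the worst-case iteration count is at least of order $(\gamma\nu)^{-1/4}$.
We prove a matching upper bound for every smooth enclosed planar wind with nondegenerate stagnation points, uniformly over sufficiently fine stable discretizations.
In three dimensions the corresponding upper bound is $(\gamma\nu)^{-1/2}$, and without recirculation the growth is at most logarithmic.
The analysis rests on a field-of-values estimate that holds outside a subspace of controlled dimension.
\end{abstract}

\noindent\textbf{Key words.} Oseen equations, augmented Lagrangian, block preconditioners, Reynolds robustness, field-of-values analysis

\noindent\textbf{AMS subject classifications.} 65F08, 65F10, 65N22, 65N30, 76D07

\section{Introduction}
\label{Sec:Introduction}
In this paper, we study the augmented Lagrangian preconditioner for the Oseen problem in the limit of small viscosity.
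Let $\Omega\subset\mathbb{R}^d$ ($d=2,3$) be a bounded convex domain, and fix a divergence-free wind $w\in W^{2,\infty}(\Omega)^d$.
For a viscosity $\nu>0$ and a force $f$, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}
\label{strong}
\begin{aligned}
-\nu\Delta u+(w\cdot\nabla)u+\nabla p&=f &&\text{in }\Omega,\\
\dv u&=0 &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
Problems of this form arise in each Picard step for the steady Navier--Stokes equations, with $\nu^{-1}$ playing the role of the Reynolds number.

The preconditioner of Benzi and Olshanskii~\cite{BO06} adds $\gamma$ times a discrete grad--div term to the velocity block~\cite{FG83}.
It is block triangular, and it replaces the Schur complement by a scaled pressure mass matrix.
It is the basis of large-scale Reynolds-robust solvers such as~\cite{FMW19}.
The eigenvalue bounds in~\cite{BO06} and the field-of-values (FOV) bounds in~\cite{BO11} are independent of the mesh size $h$.
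They become independent of $\nu$ when $\gamma$ is of order $\nu^{-1}$.
For smaller $\gamma$, the classical Schur complement estimates~\cite{ES96} give $O((\gamma\nu)^{-1})$ iterations per digit of accuracy.

Computations look much better: already in~\cite{BO06}, the choice $\gamma=1$ gave iteration counts that were almost insensitive to $\nu$.
This discrepancy matters because the augmented velocity block becomes harder to solve as $\gamma$ grows.
It leaves the following question, which to our knowledge has remained open.

\begin{question}
\label{Q}
For a fixed smooth wind and a fixed $\gamma$, does GMRES~\cite{SS86} with the ideal augmented Lagrangian preconditioner converge at a rate independent of $\nu$? If not, how fast does the iteration count grow?
\end{question}

We answer the first part in the negative, and the second part sharply in two dimensions.
Table~\ref{Table:summary} lists the results.
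In particular, the condition $\gamma\gtrsim\nu^{-1}$ cannot be weakened if a bounded iteration count is required.
The price of violating it is, however, only a fourth root in the plane, which is consistent with the experiments.

\begin{table}[ht]
\centering
\caption{Worst-case number of GMRES iterations for a fixed tolerance, with $\gamma\ge1$ and $\gamma\nu\le1/2$. The first two rows hold for $h\le(\gamma\nu)^{3/4}$, the third for $h\le\gamma\nu$, and the last for all sufficiently small $h$.}
\label{Table:summary}
\begin{tabular}{lll}
\toprule
Wind & Iterations & Result\\
\midrule
arbitrary & $\lesssim(\gamma\nu)^{-d/4}$ & Corollary~\ref{Cor:count}\\
enclosed, $1/|w|$ integrable & $\lesssim(\gamma\nu)^{-(d-1)/4}$ & Corollary~\ref{Cor:count}\\
without recirculation & $\lesssim\log(1/(\gamma\nu))$ & Theorem~\ref{Thm:through}\\
rigid rotation in a disk & $\gtrsim(\gamma\nu)^{-1/4}$ & Theorem~\ref{Thm:lower}\\
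\bottomrule
\end{tabular}
\end{table}

Our starting point is the strategy that Hu, Park, and Wang~\cite{HPW26} used for a mixed stress formulation of Stokes flow.
They augment the system, compare its Schur complements with mass matrices by means of inf--sup conditions, and deduce FOV bounds for a block triangular preconditioner.
For~\eqref{strong}, the comparison with the mass matrix is not uniform in $\nu$.
We show that it becomes uniform after finitely many pressure modes are removed, and we count those modes.
Two tools make this possible: an inf--sup test function that is close to a gradient, and a Poincar\'e inequality along streamlines in a negative norm.

Several ingredients have precedents.
Elman, Silvester, and Wathen~\cite{ESW02} observed, for another Oseen preconditioner, that outlying eigenvalues delay GMRES.
Our bound for the delay is a variant of Moret's singular value estimate~\cite{Moret97}.
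That functions constant along streamlines govern scalar problems with large drift is known from~\cite{BHN05}, and a Coriolis-type coupling like the one in our example appears in the analysis of the rotation form in~\cite{Olshanskii99}.
Recent work~\cite{BFHM26} extends mesh-independent augmented Lagrangian theory to mixed-dimensional and fictitious domain problems.
We know of no earlier lower bound for Question~\ref{Q}, and of no upper bound with a smaller exponent than the classical one.

Section~\ref{Sec:AL} describes the discretization and the preconditioner.
Upper bounds are proved in Section~\ref{Sec:Upper} and lower bounds in Section~\ref{Sec:Lower}.
Section~\ref{Sec:Conclusion} states what remains open, and two appendices contain the proofs of the analytic lemmas.

\subsection{Notation}
The $L^2(\Omega)$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, and $\|\cdot\|_1$ is the $H^1(\Omega)$ norm.
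We put $V=H_0^1(\Omega)^d$ and $Q=L_0^2(\Omega)$, and use the two negative norms
\[
\|u\|_{-1}=\sup_{v\in V}\frac{(u,v)}{\|\nabla v\|},
\qquad
\|u\|_{*}=\sup_{f\in H^1(\Omega)^d}\frac{(u,f)}{\|f\|_1}.
\]
The constants $C$, and those hidden in $\lesssim$ and $\gtrsim$, depend only on $\Omega$, $w$, and the constants in the stated assumptions.
They never depend on $\nu$, $\gamma$, $h$, or the auxiliary parameters $j$, $\ell$, $\tau$.

For a bounded operator $X$ on a Hilbert space, the singular value $s_k(X)$ is the infimum of $\|X|_W\|$ over closed subspaces $W$ of codimension less than $k$.
The worst-case GMRES factor after $n$ steps is
\[
\omega_n(X)=\sup_{\|r\|=1}\ \min_{\deg\pi\le n,\ \pi(0)=1}\|\pi(X)r\|.
\]

\section{Augmented Lagrangian formulation}
\label{Sec:AL}
This section fixes the setting and reduces the preconditioned iteration to one on the pressure space.

\subsection{Finite element discretization}
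We use the Galerkin method with closed subspaces $V_h\subset V$ and $Q_h\subset Q$, where $0\le h\le1$.
The value $h=0$ stands for $V_h=V$ and $Q_h=Q$, so the continuous problem is included.

\begin{assumption}
\label{Ass:FE}
There is a linear operator $\Pi_h\colon V\to V_h$ such that, for all $v\in V$ and $s\in Q_h$,
\begin{equation}
\label{Fortin}
(\dv(v-\Pi_hv),s)=0,\qquad
\|\nabla\Pi_hv\|\lesssim\|\nabla v\|,\qquad
\|v-\Pi_hv\|\lesssim h\|\nabla v\|.
\end{equation}
Moreover, $\inf_{s\in Q_h\oplus\mathbb{R}}\|f-s\|\lesssim h\|f\|_1$ for all $f\in H^1(\Omega)$.
\end{assumption}

The MINI, Bernardi--Raugel, and Taylor--Hood pairs satisfy this assumption under the usual mesh conditions; see~\cite{BBF13,GS03}.
It is in force throughout.

\subsection{Useful properties}
Since $\Omega$ is convex, for $q\in Q$ the mean-zero solution $\phi_q$ of the Neumann problem satisfies~\cite[Section~3.2]{Grisvard85}
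\begin{equation}
\label{Neumann}
\Delta\phi_q=q,\qquad \partial_n\phi_q=0,\qquad \|\nabla\phi_q\|_1\lesssim\|q\|.
\end{equation}
The Bogovski\u{\i} operator $\mathcal{B}\colon Q\to V$ satisfies~\cite{GHH06,CM10}
\begin{equation}
\label{Bog}
\dv\mathcal{B}q=q,\qquad
\|\nabla\mathcal{B}q\|\lesssim\|q\|,\qquad
\|\mathcal{B}q\|\lesssim\sup_{f\in H^1(\Omega)}\frac{(q,f)}{\|f\|_1}.
\end{equation}
Its last property was used for time-dependent Stokes preconditioning in~\cite{MSW13}.

We also need an auxiliary space, which is unrelated to $V_h$ and enters only the analysis.
For a real number $j\ge1$, let $Y_j\subset H^1(\mathbb{R}^d)^d$ consist of the continuous, piecewise multilinear fields on the grid $j^{-1}\mathbb{Z}^d$.
Fix a bounded linear extension from $H^1(\Omega)^d$ to $H^1(\mathbb{R}^d)^d$, and let $P_jf$ be the $L^2(\mathbb{R}^d)$-projection onto $Y_j$ of the extension of $f$.
Then
\begin{equation}
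\label{spline}
\|P_jf\|_{H^1(\mathbb{R}^d)}+j\|f-P_jf\|\lesssim\|f\|_1,
\qquad
|(u,f-P_jf)|\lesssim j^{-2}\|\nabla u\|\|f\|_1,\quad u\in V.
\end{equation}
The first estimate is standard on a uniform grid.
For the second, extend $u$ by zero and subtract its own projection.
The restrictions of $Y_j$ to $\Omega$ form a space of dimension $\lesssim j^d$, and their traces on $\partial\Omega$ form a space of dimension $\lesssim j^{d-1}$.
By~\eqref{spline},
\begin{equation}
\label{orth}
\|u\|_*\lesssim\min\{j^{-1}\|u\|,\ j^{-2}\|\nabla u\|\}
\quad\text{if $u\in V$ is $L^2(\Omega)$-orthogonal to $Y_j$.}
\end{equation}

\subsection{Algebraic formulation}
We identify $Q_h$ with its dual through the $L^2$ inner product, so that the pressure mass matrix becomes the identity.
Define $F\colon V_h\to V_h'$ and $B\colon V_h\to Q_h$ by
\[
\langle Fu,v\rangle=\nu(\nabla u,\nabla v)+(w\cdot\nabla u,v),
\qquad
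(Bv,s)=-(\dv v,s).
\]
For $\gamma\ge0$, put $F_\gamma=F+\gamma B^TB$.
The augmented system and the ideal preconditioner of~\cite{BO06} are
\begin{equation}
\label{system}
\mathcal{A}=\begin{bmatrix}F_\gamma&B^T\\ B&0\end{bmatrix},
\qquad
\mathcal{P}=\begin{bmatrix}F_\gamma&B^T\\0&-(\gamma+\nu)^{-1}I\end{bmatrix}.
\end{equation}
With $S_\gamma=BF_\gamma^{-1}B^T$, we have
\begin{equation}
\label{triangular}
\mathcal{A}\mathcal{P}^{-1}=\begin{bmatrix}I&0\\ BF_\gamma^{-1}&T\end{bmatrix},
\qquad
T=(\gamma+\nu)S_\gamma.
\end{equation}
The convective term is skew-symmetric, so the symmetric part $H$ of $F_\gamma$ is given by $\langle Hv,v\rangle=\nu\|\nabla v\|^2+\gamma\|Bv\|^2$.
We apply GMRES to $\mathcal{A}\mathcal{P}^{-1}$ in the residual norm
\[
\|(r_u,r_p)\|_{\mathcal{H}}^2=\langle r_u,H^{-1}r_u\rangle+(\gamma+\nu)\|r_p\|^2.
\]

To describe $T^{-1}$, we associate with each $g\in Q_h$ the solution $(u,q)\in V_h\times Q_h$ of
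\begin{equation}
\label{lift}
\begin{aligned}
\nu(\nabla u,\nabla v)+(w\cdot\nabla u,v)&=(q,\dv v), &&v\in V_h,\\
(\dv u,s)&=(g,s), &&s\in Q_h.
\end{aligned}
\end{equation}
It exists and is unique by~\eqref{Fortin} and~\eqref{Bog}, and it depends linearly on $g$.
Taking $v=u$, and using $\|\dv u\|\le\|\nabla u\|$, gives
\begin{equation}
\label{energy}
(q,g)=\nu\|\nabla u\|^2\ge\nu\|g\|^2.
\end{equation}
The next lemma collects standard facts; cf.~\cite{BO06,BO11}.

\begin{lemma}
\label{Lem:basic}
We have
\begin{equation}
\label{Tinv}
T^{-1}g=\frac{q+\gamma g}{\gamma+\nu},
\qquad
(T^{-1}g,g)\ge\|g\|^2,
\end{equation}
and
\begin{equation}
\label{reduction}
\omega_n(T)\le\omega_n(\mathcal{A}\mathcal{P}^{-1}),
\qquad
\omega_{n+1}(\mathcal{A}\mathcal{P}^{-1})\le\sqrt2\,\omega_n(T).
\end{equation}
If $\nu\le1\le\gamma$, then also $\|T^{-1}\|\lesssim1+(\gamma\nu)^{-1}$.
\end{lemma}
\begin{proof}
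By~\eqref{lift}, $Bu=-g$ and $F_\gamma u+B^T(q+\gamma g)=0$.
Hence $S_\gamma(q+\gamma g)=g$, and~\eqref{Tinv} follows with~\eqref{energy}.
In particular $(r,Tr)\ge\|Tr\|^2$, so $\|T\|\le1$ and $\|I-T\|\le1$.

The subspace $\{0\}\times Q_h$ is invariant under~\eqref{triangular}, which proves the first inequality in~\eqref{reduction}.
Moreover,
\[
(I-\mathcal{A}\mathcal{P}^{-1})(r_u,r_p)=(0,\ (I-T)r_p-Bv),\qquad v=F_\gamma^{-1}r_u.
\]
From $\langle Hv,v\rangle=\langle r_u,v\rangle$ we obtain $(\gamma+\nu)\|Bv\|^2\le\langle Hv,v\rangle\le\langle r_u,H^{-1}r_u\rangle$.
Thus $I-\mathcal{A}\mathcal{P}^{-1}$ maps into $\{0\}\times Q_h$ with norm at most $\sqrt2$, which proves the second inequality.

Finally, $v=\Pi_h\mathcal{B}q$ in~\eqref{lift} gives $\|q\|\lesssim\|\nabla u\|$ for $\nu\le1$.
By~\eqref{energy}, $\|q\|\lesssim\nu^{-1}\|g\|$.
\end{proof}

\section{Upper bounds}
\label{Sec:Upper}
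Throughout this section, $0<\nu\le1\le\gamma$.
We first show how many iterations an exceptional subspace can cost, and then estimate its dimension.

\subsection{Field-of-values estimate with outliers}
For $N=0$, the following lemma is a bound of the classical FOV type~\cite{EES83}.
Its proof adapts the determinant argument behind~\cite{Moret97}.

\begin{lemma}
\label{Lem:FOV}
Let $T$ be bounded and boundedly invertible on a real Hilbert space, with $(T^{-1}g,g)\ge\|g\|^2$ for all $g$.
Suppose that $\|T^{-1}g\|\le C_0\|g\|$ on a closed subspace of codimension at most $N$, where $C_0\ge2$.
Then, with $\varrho=(1-C_0^{-2})^{1/2}$,
\[
\omega_n(T)\le\varrho^{\,n-N}\prod_{k=1}^N\bigl(1+s_k(T^{-1})\bigr),\qquad n\ge N.
\]
\end{lemma}
\begin{proof}
Take a unit initial residual whose $n$th GMRES residual $r_n$ is nonzero.
The Arnoldi process gives $TU_n=U_{n+1}\bar H$, where $U_n$ and $U_{n+1}$ have orthonormal columns and $\bar H=(h_{ik})$ is an $(n+1)\times n$ Hessenberg matrix.
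Write $\vol X=\det(X^TX)^{1/2}$.
Since $\|r_n\|$ is the distance from $e_1$ to the range of $\bar H$,
\[
\|r_n\|=\frac{|\det[e_1,\bar H]|}{\vol\bar H}=\frac{\prod_{k=1}^n|h_{k+1,k}|}{\vol(TU_n)}.
\]
Let $\alpha=C_0^{-2}$.
The last $n$ rows of $U_{n+1}^T(T-\alpha I)U_n$ form a triangular matrix with diagonal entries $h_{k+1,k}$.
By the Cauchy--Binet formula,
\[
\prod_{k=1}^n|h_{k+1,k}|
\le\vol\bigl((I-\alpha T^{-1})TU_n\bigr)
\le\vol(TU_n)\prod_{k=1}^ns_k(I-\alpha T^{-1}).
\]
On the given subspace,
\[
\|(I-\alpha T^{-1})g\|^2\le(1-2\alpha+\alpha^2C_0^2)\|g\|^2=\varrho^2\|g\|^2.
\]
Hence $s_k(I-\alpha T^{-1})\le\varrho$ for $k>N$.
For $k\le N$ we use $s_k(I-\alpha T^{-1})\le1+s_k(T^{-1})$.
\end{proof}

\subsection{Schur complement estimates}
The test function $\mathcal{B}q$ used in Lemma~\ref{Lem:basic} ignores the structure of the convective term.
A gradient is a better choice, because the leading part of the convective term cancels against it.
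Gradients violate the no-slip condition, and the next lemma repairs this.
It is proved in Appendix~\ref{App:lifting}.

\begin{lemma}
\label{Lem:lifting}
For each $j\ge1$, there is a closed subspace of $Q$ of codimension $\lesssim j^{d-1}$ with the following property.
For every $q$ in it and every $\ell>0$, some $v\in V$ satisfies $\dv v=q$ and
\[
\|v-\nabla\phi_q\|+\ell\|\nabla v\|\lesssim\bigl(\ell+(\ell/j)^{1/2}\bigr)\|q\|.
\]
\end{lemma}

In the rest of this section, $\ell=\nu+h$.

\begin{lemma}
\label{Lem:pressure}
For each $j\ge1$, there is a closed subspace of $Q_h$ of codimension $\lesssim j^{d-1}$ such that, for $g$ in it, the solution of~\eqref{lift} satisfies
\begin{equation}
\label{pressure}
\|q\|\lesssim\|g\|+\bigl(\ell+(\ell/j)^{1/2}\bigr)\|\nabla u\|+\|u\|_*.
\end{equation}
\end{lemma}
\begin{proof}
We require $q$ to lie in the subspace of Lemma~\ref{Lem:lifting}, take the corresponding $v$, and write $\phi=\phi_q$.
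Testing~\eqref{lift} with $\Pi_hv$ yields
\[
\|q\|^2=\nu(\nabla u,\nabla\Pi_hv)+(w\cdot\nabla u,\Pi_hv-\nabla\phi)+(w\cdot\nabla u,\nabla\phi).
\]
By~\eqref{Fortin} and Lemma~\ref{Lem:lifting}, the first two terms are $\lesssim(\ell+(\ell/j)^{1/2})\|\nabla u\|\|q\|$.
In the third, we integrate by parts twice, using $\dv w=0$ and $u\in V$.
With summation over repeated indices,
\[
\int_\Omega w_i\,\partial_iu_k\,\partial_k\phi
=-\int_\Omega w_iu_k\,\partial_i\partial_k\phi
=\int_\Omega u_k\,(\partial_kw_i)\,\partial_i\phi+(\dv u,w\cdot\nabla\phi).
\]
By~\eqref{Neumann} and $w\in W^{2,\infty}(\Omega)^d$, the first integral on the right is $\lesssim\|u\|_*\|q\|$.
Since $\dv u-g$ is orthogonal to $Q_h\oplus\mathbb{R}$, Assumption~\ref{Ass:FE} bounds the last term by $C(\|g\|+h\|\nabla u\|)\|q\|$.
\end{proof}

It remains to control $\|u\|_*$.
By~\eqref{orth}, imposing $O(j^d)$ linear conditions makes it $\lesssim j^{-2}\|\nabla u\|$.
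Fewer conditions are needed if the wind is \emph{enclosed}, that is, if $w\cdot n=0$ on $\partial\Omega$, because the equation controls the variation of $u$ along streamlines.
Define
\begin{equation}
\label{N}
\mathcal{N}(j)=
\begin{cases}
\displaystyle j^{d-1}\int_\Omega\frac{dx}{|w(x)|+j^{-1}}&\text{if $w$ is enclosed},\\[2ex]
j^d&\text{otherwise}.
\end{cases}
\end{equation}
In both cases $j^{d-1}\lesssim\mathcal{N}(j)\lesssim j^d$, and $\mathcal{N}(j)/j$ is nondecreasing.
The following lemma is proved in Appendix~\ref{App:transport}.

\begin{lemma}
\label{Lem:transport}
There is $\tau_0>0$ such that, for all $j\ge1$ and $0<\tau\le\tau_0$, the inequality
\begin{equation}
\label{transport}
\|u\|_*\lesssim\tau\|w\cdot\nabla u\|_{-1}+j^{-2}\|\nabla u\|
\end{equation}
holds on a closed subspace of $V$ of codimension $\lesssim\tau^{-1}\mathcal{N}(j)$.
\end{lemma}

We can now compare the Schur complement with the mass matrix.
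The frequency above which they agree is
\begin{equation}
\label{Lambda}
\Lambda=1+(\gamma\nu)^{-1/4}+\frac{h}{\gamma\nu}.
\end{equation}

\begin{proposition}
\label{Prop:Schur}
Assume that $h\le(\gamma\nu)^{1/2}$.
For each $j\in[1,\Lambda]$, there is a closed subspace of $Q_h$ of codimension $\lesssim\mathcal{N}(j)$ on which
\[
\|T^{-1}g\|\lesssim(\Lambda/j)^4\|g\|.
\]
\end{proposition}
\begin{proof}
For $\psi\in V$, equation~\eqref{lift} gives
\[
(w\cdot\nabla u,\psi)=(w\cdot\nabla u,\psi-\Pi_h\psi)-\nu(\nabla u,\nabla\Pi_h\psi)+(q,\dv\Pi_h\psi).
\]
Hence $\|w\cdot\nabla u\|_{-1}\lesssim\|q\|+\ell\|\nabla u\|$.
Restrict $g$ so that both~\eqref{pressure} and~\eqref{transport} hold.
This takes $\lesssim\tau^{-1}\mathcal{N}(j)$ linear conditions, and it yields
\[
\|q\|\le C\bigl(\|g\|+\kappa\|\nabla u\|+\tau\|q\|\bigr),
\qquad
\kappa^2=\ell^2+\frac{\ell}{j}+\frac1{j^4}.
\]
We fix $\tau=\min\{\tau_0,1/(2C)\}$ and absorb the last term.
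By~\eqref{energy}, $\|\nabla u\|^2\le\nu^{-1}\|q\|\|g\|$, so Young's inequality gives $\|q\|\lesssim(1+\kappa^2/\nu)\|g\|$.
Therefore, by~\eqref{Tinv},
\[
\|T^{-1}g\|\lesssim\Bigl(1+\frac{\ell^2}{\gamma\nu}+\frac{\ell}{j\gamma\nu}+\frac1{j^4\gamma\nu}\Bigr)\|g\|.
\]
Finally, $\ell^2\le4\gamma\nu$, $\ell/(\gamma\nu)\le\Lambda$, and $(\gamma\nu)^{-1}\le\Lambda^4$.
\end{proof}

\subsection{Convergence of GMRES}
Our main upper bound says that GMRES converges at a uniform linear rate after a delay of $O(\mathcal{N}(\Lambda))$ steps.

\begin{theorem}
\label{Thm:upper}
Let $0<\nu\le1\le\gamma$ and $h\le(\gamma\nu)^{1/2}$, and define $\mathcal{N}$ and $\Lambda$ by~\eqref{N} and~\eqref{Lambda}.
There are constants $C>0$ and $\varrho\in(0,1)$, independent of $\nu$, $\gamma$, and $h$, such that
\[
\omega_n(\mathcal{A}\mathcal{P}^{-1})\le e^{C\mathcal{N}(\Lambda)}\varrho^{\,n},\qquad n\ge0.
\]
\end{theorem}
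\begin{proof}
Let $C_1\mathcal{N}(j)$ bound the codimension in Proposition~\ref{Prop:Schur}, and put $N=\lceil C_1\mathcal{N}(\Lambda)\rceil$.
The choice $j=\Lambda$ verifies the hypothesis of Lemma~\ref{Lem:FOV} with $C_0\lesssim1$.

We claim that
\begin{equation}
\label{singular}
s_1(T^{-1})\lesssim N^4,
\qquad
s_{k+1}(T^{-1})\lesssim(N/k)^4,\quad1\le k\le N.
\end{equation}
By Lemma~\ref{Lem:basic}, $\|T^{-1}\|\lesssim\Lambda^4$, and $\Lambda\lesssim N$ gives the first bound.
For the second, set $j=\Lambda k/N$.
If $j<1$, then $\|T^{-1}\|\lesssim\Lambda^4\le(N/k)^4$.
If $j\ge1$, the monotonicity of $\mathcal{N}(j)/j$ gives $C_1\mathcal{N}(j)\le k$, and Proposition~\ref{Prop:Schur} applies.

From~\eqref{singular} and $N^N/N!\le e^N$, we obtain
\[
\prod_{k=1}^N\bigl(1+s_k(T^{-1})\bigr)\le C^NN^4\Bigl(\frac{N^N}{N!}\Bigr)^4\le(Ce^8)^N.
\]
Lemma~\ref{Lem:FOV} and~\eqref{reduction} now prove the theorem for $n>N$.
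For $n\le N$, it follows from $\omega_n\le1$ after $C$ is enlarged.
\end{proof}

Let $n(\epsilon)$ be the least $n$ with $\omega_n(\mathcal{A}\mathcal{P}^{-1})\le\epsilon$, where $0<\epsilon<1/3$.

\begin{corollary}
\label{Cor:count}
Let $0<\nu\le1\le\gamma$ and $h\le(\gamma\nu)^{3/4}$.
Then
\[
n(\epsilon)\lesssim(\gamma\nu)^{-d/4}+\log(1/\epsilon).
\]
If $w$ is enclosed and $1/|w|\in L^1(\Omega)$, then
\begin{equation}
\label{count}
n(\epsilon)\lesssim(\gamma\nu)^{-(d-1)/4}+\log(1/\epsilon).
\end{equation}
\end{corollary}
\begin{proof}
Since also $h\le1$, we have $h\le(\gamma\nu)^{1/2}$ and $\Lambda\lesssim1+(\gamma\nu)^{-1/4}$.
In the second case, $\mathcal{N}(\Lambda)\le\Lambda^{d-1}\int_\Omega|w|^{-1}$.
\end{proof}

\begin{remark}
The integrability condition holds whenever all zeros of $w$ in $\overline\Omega$ are nondegenerate.
An example is the standard cavity wind $(2x_2(1-x_1^2),-2x_1(1-x_2^2))$ on $(-1,1)^2$.
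If $w$ is allowed to vanish linearly on the walls, in the sense that $|\{|w|\le s\}|\lesssim s$ for $s>0$, then $\mathcal{N}(j)\lesssim j^{d-1}\log(1+j)$.
In that case~\eqref{count} loses only a logarithmic factor.
\end{remark}

The algebraic growth requires recirculation or stagnation.
We exclude both by assuming that some function decreases at a uniform rate along all streamlines.

\begin{theorem}
\label{Thm:through}
Suppose that $w\cdot\nabla\xi\le-1$ for some Lipschitz function $\xi$.
Suppose also that $\inf_{s\in Q_h\oplus\mathbb{R}}\|\xi q-s\|\lesssim h\|q\|$ for $q\in Q_h$, as is true for the usual piecewise polynomial pressure spaces.
If $0<\nu\le1\le\gamma$ and $h\le\gamma\nu$, then
\[
n(\epsilon)\lesssim\log\bigl(1+(\gamma\nu)^{-1}\bigr)+\log(1/\epsilon).
\]
\end{theorem}
\begin{proof}
We test~\eqref{lift} with $\Pi_h(\xi u)$ and use~\eqref{Fortin} to obtain
\[
\tfrac12\|u\|^2\le(w\cdot\nabla u,\xi u)
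\le C\ell\|\nabla u\|^2+(q,u\cdot\nabla\xi)+(\xi q,\dv u).
\]
The last term is $\lesssim\|q\|(\|g\|+h\|\nabla u\|)$, so
\[
\|u\|\lesssim\|q\|+\|g\|+\ell^{1/2}\|\nabla u\|.
\]
Now impose the $O(j^d)$ conditions in~\eqref{orth} and Lemma~\ref{Lem:pressure}.
They give
\[
\|q\|\lesssim\|g\|+\ell^{1/2}\|\nabla u\|+j^{-1}\|q\|.
\]
For a fixed, sufficiently large $j$, the last term is absorbed, and~\eqref{energy} yields $\|q\|\lesssim(1+\ell/\nu)\|g\|\lesssim\gamma\|g\|$.
Thus Lemma~\ref{Lem:FOV} applies with $N\lesssim1$ and $C_0\lesssim1$.
We conclude with Lemma~\ref{Lem:basic}.
\end{proof}

\section{Lower bounds}
\label{Sec:Lower}
In this section, $\Omega$ is the unit disk and $w=(-x_2,x_1)$.
This wind is enclosed and $1/|w|$ is integrable, so~\eqref{count} applies to it.
We allow any $\nu>0$ and $\gamma\ge0$, and put
\[
\mu=\nu(\gamma+\nu).
\]

\subsection{Spectrum for a rigid rotation}
Let $0<\lambda_1<\lambda_2<\cdots$ be the positive zeros of the Bessel function $J_1$.
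In polar coordinates $(r,\varphi)$, the functions $J_0(\lambda_kr)$ are Neumann eigenfunctions of the Laplacian.
They are mutually orthogonal and have mean zero.
Let $q_k$ denote their $L^2$-normalized multiples.

\begin{proposition}
\label{Prop:spectrum}
For $h=0$, we have $Tq_k=T^Tq_k=t_kq_k$, where
\begin{equation}
\label{tk}
t_k=\frac{\mu\lambda_k^4}{1+\mu\lambda_k^4}.
\end{equation}
\end{proposition}
\begin{proof}
Write $\lambda=\lambda_k$, and take
\[
q=J_0(\lambda r),\qquad u=J_1(\lambda r)(a\,e_r+b\,e_\varphi).
\]
Then $u\in V$, $-\Delta u=\lambda^2u$, and
\[
w\cdot\nabla u=J_1(\lambda r)(a\,e_\varphi-b\,e_r),
\qquad
\nabla q=-\lambda J_1(\lambda r)e_r,
\qquad
\dv u=a\lambda q.
\]
The first equation in~\eqref{lift} holds if $\nu\lambda^2a-b=\lambda$ and $\nu\lambda^2b+a=0$.
Eliminating $b$ gives
\[
q=\Bigl(\nu+\frac1{\nu\lambda^4}\Bigr)g,\qquad g=\dv u,
\]
and~\eqref{tk} follows from~\eqref{Tinv}.
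Transposition replaces $w$ by $-w$, which only changes the sign of $b$.
\end{proof}

The small eigenvalues have a simple origin.
A radial flux drives a swirl that is resisted by viscosity alone, and a large pressure is needed to balance that swirl.

\subsection{Stagnation of GMRES}
Small eigenvalues slow GMRES down only if they are well spread.
We verify this by a sampling argument in the manner of Ehlich and Zeller~\cite{EZ64}.

\begin{theorem}
\label{Thm:lower}
Let $1\le n\le\mu^{-1/4}/20$.
\begin{enumerate}
\item[(a)] For $h=0$, we have $\omega_n(\mathcal{A}\mathcal{P}^{-1})\ge1/2$.
If the spaces $V_h\times Q_h$ become dense in $V\times Q$ as $h\to0$, then $\omega_n(\mathcal{A}\mathcal{P}^{-1})\ge1/3$ for all sufficiently small $h$.
\item[(b)] For $h=0$, there is a right-hand side $(f,0)\ne0$ for which GMRES with zero initial guess satisfies $\|r_n\|_{\mathcal{H}}\ge\|r_0\|_{\mathcal{H}}/(5n)$.
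\end{enumerate}
\end{theorem}
\begin{proof}
Write $t_k=\sin^2\theta_k$ with $\theta_k=\arctan(\mu^{1/2}\lambda_k^2)$.
We have $3<\lambda_1<4$.
Also $\lambda_{k+1}-\lambda_k<4$, by Sturm comparison for the equation $y''+(1-\frac3{4r^2})y=0$ satisfied by $\sqrt rJ_1(r)$.
With $s=\mu^{1/4}\lambda$,
\[
\frac{d}{d\lambda}\arctan(\mu^{1/2}\lambda^2)=\mu^{1/4}\frac{2s}{1+s^4}\le\frac54\mu^{1/4}.
\]
Since $\theta_k\to\pi/2$, there is a $K$ such that every point of $[0,\pi/2]$ lies within $5\mu^{1/4}$ of one of $\theta_1,\dots,\theta_K$.

Let $G$ be a trigonometric polynomial of degree at most $2n$ such that $|G|$ is even and $\pi$-periodic.
Bernstein's inequality $\|G'\|_\infty\le2n\|G\|_\infty$ gives
\begin{equation}
\label{sampling}
\max_{k\le K}|G(\theta_k)|\ge(1-10n\mu^{1/4})\|G\|_\infty\ge\tfrac12\|G\|_\infty.
\end{equation}
We also use the minimax theorem, as in~\cite{GG94}.
If $\Psi_1,\dots,\Psi_K$ are convex functions on the set of polynomials $\pi$ with $\deg\pi\le n$ and $\pi(0)=1$, then there are numbers $c_k$ with $\sum_kc_k^2=1$ such that
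\begin{equation}
\label{minimax}
\inf_\pi\sum_{k\le K}c_k^2\Psi_k(\pi)=\inf_\pi\max_{k\le K}\Psi_k(\pi).
\end{equation}

To prove (a), apply~\eqref{sampling} to $G(\theta)=\pi(\sin^2\theta)$, which has $G(0)=1$.
We obtain $\max_k|\pi(t_k)|\ge1/2$.
By~\eqref{minimax} with $\Psi_k(\pi)=\pi(t_k)^2$, the unit vector $r=\sum_kc_kq_k$ satisfies $\|\pi(T)r\|\ge1/2$ for all admissible $\pi$.
With~\eqref{reduction}, this settles the case $h=0$.

Now let $T_h$ be the discrete operator, and let $r_h$ be the $L^2$-projection of $r$ onto $Q_h$.
The Galerkin approximations of~\eqref{lift} converge as $h\to0$, and $\|T_h\|\le1$.
By~\eqref{Tinv}, it follows that $T_h^ir_h\to T^ir$ for $0\le i\le n$.
The limits are linearly independent, since otherwise GMRES for $T$ and $r$ would terminate within $n$ steps.
The $n$th residual norm is a continuous function of the Gram matrix of these vectors near a nonsingular one, so it converges as well.

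To prove (b), take $y=\sum_{k\le K}y_kq_k$ and $f=HF_\gamma^{-T}B^Ty$.
Since $H=(F_\gamma+F_\gamma^T)/2$, Proposition~\ref{Prop:spectrum} gives
\[
\langle f,H^{-1}f\rangle=(S_\gamma y,y),
\qquad
BF_\gamma^{-1}f=\tfrac12(S_\gamma+S_\gamma^T)y=S_\gamma y.
\]
Given numbers $c_k$ with $\sum_kc_k^2=1$, choose $y_k$ so that $t_ky_k^2=(\gamma+\nu)c_k^2$.
Then $\|(f,0)\|_{\mathcal{H}}=1$.
Let $\tilde\pi(t)=(\pi(t)-\pi(1))/(t-1)$.
By~\eqref{triangular},
\[
\pi(\mathcal{A}\mathcal{P}^{-1})(f,0)=\bigl(\pi(1)f,\ \tilde\pi(T)S_\gamma y\bigr).
\]
The squared $\mathcal{H}$-norm of this vector is $\sum_kc_k^2\Psi_k(\pi)$, where $\Psi_k(\pi)=\pi(1)^2+t_k\tilde\pi(t_k)^2$.
The function $G(\theta)=\sin\theta\,\tilde\pi(\sin^2\theta)$ has $G'(0)=\pi(1)-1$.
Hence $\|G\|_\infty\ge|\pi(1)-1|/(2n)$ by Bernstein's inequality, and~\eqref{sampling} yields
\[
\max_{k\le K}\Psi_k(\pi)\ge\pi(1)^2+\frac{(1-\pi(1))^2}{16n^2}\ge\frac1{1+16n^2}\ge\frac1{25n^2}.
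\]
Choosing the $c_k$ by~\eqref{minimax} proves (b).
\end{proof}

For $\nu\le1\le\gamma$, we have $\gamma\nu\le\mu\le2\gamma\nu$.
Combining Theorem~\ref{Thm:lower} with Corollary~\ref{Cor:count} therefore answers Question~\ref{Q}.

\begin{corollary}
\label{Cor:sharp}
Fix $\epsilon\in(0,1/3)$, and let $0<\nu\le1\le\gamma$.
For the rigid rotation in the disk, with $h=0$ or with $h$ sufficiently small as in Theorem~\ref{Thm:lower}, the count $n(\epsilon)$ lies between two constant multiples of
\[
1+(\gamma\nu)^{-1/4}.
\]
Thus~\eqref{count} is sharp for $d=2$, and $n(\epsilon)$ stays bounded as $\nu\to0$ if and only if $\gamma\nu$ stays bounded away from zero.
\end{corollary}

Part (b) of Theorem~\ref{Thm:lower} shows that the failure is not caused by an artificial initial guess.
For fixed $\gamma$, no bound $\|r_n\|_{\mathcal{H}}\le C\varrho^n\|r_0\|_{\mathcal{H}}$ with $C$ and $\varrho<1$ independent of $\nu$ holds, even for the data of~\eqref{strong} and a zero initial guess.

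\begin{remark}
Formula~\eqref{tk} indicates why the growth is easy to miss.
For $\gamma=1$ and $\nu=10^{-2}$, $10^{-4}$, $10^{-6}$, and $10^{-8}$, the number of eigenvalues $t_k$ below $1/2$ is $0$, $2$, $9$, and $31$, respectively.
\end{remark}

\begin{remark}
The example also limits two other well-known preconditioners, both used with $\gamma=0$.
At the continuous level, with Neumann conditions for the pressure operators, the pressure convection--diffusion preconditioner~\cite{KLW02} and the BFBt preconditioner~\cite{Elman99} approximate $S_0^{-1}$ by
\[
(-\nu\Delta+w\cdot\nabla)(-\Delta)^{-1}
\qquad\text{and}\qquad
(-\Delta)^{-1}BFB^T(-\Delta)^{-1},
\]
respectively.
By the formulas in the proof of Proposition~\ref{Prop:spectrum}, both operators multiply $q_k$ by $\nu$.
On the span of the $q_k$ they therefore coincide with~\eqref{system} for $\gamma=0$, where $\mu=\nu^2$.
Hence both need at least $\nu^{-1/2}/20$ iterations in the worst case.
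\end{remark}

\section{Conclusion}
\label{Sec:Conclusion}
With a fixed augmentation parameter, the ideal augmented Lagrangian preconditioner is not Reynolds-robust.
For smooth enclosed planar winds with nondegenerate stagnation points, its worst-case iteration count grows at most like $(\gamma\nu)^{-1/4}$, and a rigid rotation attains this order.

In three dimensions, the modes of Proposition~\ref{Prop:spectrum} extend unchanged to a cylinder with periodic ends, so robustness fails there too.
We do not know whether the exponent $1/2$ in~\eqref{count} is attained for $d=3$.

Our upper bounds concern exact solves with $F_\gamma$, unstabilized Galerkin discretizations with $h\le(\gamma\nu)^{1/2}$, and a wind that does not depend on $\nu$.
They do not cover inexact inner solvers, the Newton linearization, or winds whose boundary layers sharpen as $\nu\to0$.

\appendix

\section{Proof of Lemma~\ref{Lem:lifting}}
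\label{App:lifting}
Let $\Omega_\ell=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\ell\}$.
For $e\in H^1(\Omega)^d$,
\begin{equation}
\label{strip}
\|e\|_{L^2(\Omega_\ell)}^2\lesssim\ell\,\|e\|\|e\|_1.
\end{equation}
For small $\ell$, this follows in Lipschitz graph coordinates from the one-dimensional inequality $\|e\|_{L^\infty}^2\lesssim\|e\|_{L^2}\|e\|_{H^1}$.
For $\ell\gtrsim1$, it is trivial.

Take the subspace of all $q\in Q$ for which $P_j\nabla\phi_q$ vanishes on $\partial\Omega$.
Its codimension is $\lesssim j^{d-1}$.
For such $q$, put
\[
e=\nabla\phi_q-P_j\nabla\phi_q,
\qquad
\chi=\min\{1,\ell^{-1}\operatorname{dist}(\cdot,\partial\Omega)\},
\qquad
z=(1-\chi)e.
\]
By~\eqref{Neumann} and~\eqref{spline}, $j\|e\|+\|e\|_1\lesssim\|q\|$.
Since $1-\chi$ vanishes outside $\Omega_\ell$ and $|\nabla\chi|\le\ell^{-1}$, estimate~\eqref{strip} gives
\begin{equation}
\label{z}
\|z\|\lesssim(\ell/j)^{1/2}\|q\|,
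\qquad
\|z\|_1\lesssim\bigl(1+(\ell j)^{-1/2}\bigr)\|q\|.
\end{equation}
The fields $z$ and $\nabla\phi_q$ have the same trace.
Thus $\nabla\phi_q-z\in V$ and $z\cdot n=0$ on $\partial\Omega$.
It follows that $\dv z\in Q$ and $|(\dv z,f)|\le\|z\|\|f\|_1$ for all $f\in H^1(\Omega)$.
Define
\[
v=\nabla\phi_q-z+\mathcal{B}(\dv z)\in V.
\]
Then $\dv v=q$, and~\eqref{Bog} gives $\|v-\nabla\phi_q\|\lesssim\|z\|$ and $\|\nabla v\|\lesssim\|q\|+\|z\|_1$.
The lemma follows from~\eqref{z}.
\qed

\section{Proof of Lemma~\ref{Lem:transport}}
\label{App:transport}
If $w$ is not enclosed, the lemma follows from~\eqref{orth} with $\tau_0=1$.
Let $w$ be enclosed, with Lipschitz constant $L$.
Its flow $\Phi_t$ maps $\Omega$ onto itself, preserves volume, and has Lipschitz constant at most $e^{L|t|}$.
Put $\tau_0=1/(1+4L)$.
For $0<\tau\le\tau_0$, define the streamline average
\[
Mf=\frac1\tau\int_0^\tau f\circ\Phi_t\,dt.
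\]
We first show that $M$ is small on most of $Y_j$.

\begin{lemma}
\label{Lem:HS}
As an operator on $H^1(\Omega)^d$, we have $MP_j=R+E$ with $\operatorname{rank}R\lesssim\tau^{-1}\mathcal{N}(j)$ and $\|E\|\le1/2$.
\end{lemma}
\begin{proof}
Let $x\in\Omega$ and $|t|\le\tau$.
Gronwall's inequality gives
\[
|w(\Phi_tx)-w(x)|\le(e^{1/4}-1)|w(x)|\le\tfrac12|w(x)|,
\]
and hence $|\Phi_tx-x|\ge|t||w(x)|/2$.
Let $D$ be a cube of the grid $j^{-1}\mathbb{Z}^d$.
A trajectory through $x\in D\cap\Omega$ therefore spends a time $\lesssim\min\{\tau,(j|w(x)|)^{-1}\}$ in $D$ during $[-\tau,\tau]$.
Since the flow preserves volume,
\begin{equation}
\label{cube}
\|M1_D\|^2
\le\frac1\tau\int_{D\cap\Omega}\bigl|\{t\in[-\tau,\tau]:\Phi_tx\in D\}\bigr|\,dx
\lesssim\frac1\tau\int_{D\cap\Omega}\frac{dx}{1+j|w(x)|}.
\end{equation}

Let $W_j$ be the space of pairs $(y,G)$ of a vector field and a matrix field whose entries are multilinear on each grid cube meeting $\Omega$, with no continuity imposed.
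Equip it with the $L^2$ norm over these cubes.
By~\eqref{spline}, the map $f\mapsto(P_jf,\nabla P_jf)$ is bounded from $H^1(\Omega)^d$ to $W_j$.
By the chain rule, the operator
\[
\mathcal{M}(y,G)=\Bigl(My,\ \frac1\tau\int_0^\tau(G\circ\Phi_t)\nabla\Phi_t\,dt\Bigr),
\]
which takes values in $L^2(\Omega)$, sends this pair to $(MP_jf,\nabla MP_jf)$.

The space $W_j$ has an orthonormal basis with a bounded number of elements per cube.
Each element $b$ is supported in one cube $D$ and satisfies $|b|\lesssim j^{d/2}$, so $|\mathcal{M}b|\lesssim j^{d/2}M1_D$ pointwise.
Summing~\eqref{cube} over the cubes bounds the Hilbert--Schmidt norms:
\[
\|MP_j\|_{\mathrm{HS}}^2\lesssim\|\mathcal{M}\|_{\mathrm{HS}}^2
\lesssim\frac{j^d}\tau\int_\Omega\frac{dx}{1+j|w(x)|}
=\frac{\mathcal{N}(j)}\tau.
\]
At most $4\|MP_j\|_{\mathrm{HS}}^2$ singular values exceed $1/2$, and we let $R$ be the corresponding part of the singular value decomposition.
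\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:transport}]
For $f\in H^1(\Omega)^d$, write $P_jf=f_0+f_b$ on $\Omega$, where $f_0\in V$ and $f_b$ is componentwise harmonic.
Then $\|\nabla f_0\|\le\|\nabla P_jf\|\lesssim\|f\|_1$.
The field $f_b$ is determined by the trace of $P_jf$, so it ranges over a space $Z_j$ of dimension $\lesssim j^{d-1}$.

We require $u\in V$ to be $L^2$-orthogonal to $(I-M)Z_j$ and to the range of $R$.
This defines a subspace of codimension $\lesssim\tau^{-1}\mathcal{N}(j)$, on which
\begin{equation}
\label{split}
(u,f)=(u,f-P_jf)+(u,f_0-Mf_0)+(u,Ef).
\end{equation}
The first term is $\lesssim j^{-2}\|\nabla u\|\|f\|_1$ by~\eqref{spline}.
The third is at most $\frac12\|u\|_*\|f\|_1$ by Lemma~\ref{Lem:HS}.
For the second, put
\[
\psi=-\int_0^\tau\Bigl(1-\frac t\tau\Bigr)f_0\circ\Phi_t\,dt.
\]
Then $\psi\in V$ and $\|\nabla\psi\|\lesssim\tau\|f\|_1$.
Since $w\cdot\nabla(f_0\circ\Phi_t)=\partial_t(f_0\circ\Phi_t)$, integration by parts in $t$ shows that $w\cdot\nabla\psi=f_0-Mf_0$.
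Therefore
\[
|(u,f_0-Mf_0)|=|(w\cdot\nabla u,\psi)|\lesssim\tau\|w\cdot\nabla u\|_{-1}\|f\|_1.
\]
Taking the supremum over $f$ in~\eqref{split} and absorbing $\frac12\|u\|_*$ proves~\eqref{transport}.
\end{proof}

\end{document}
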